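\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\rar}{\rightarrow}
\newcommand{\lar}{\longrightarrow}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\def\A{\mathbb A}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\fp{{\mathcal P}}
\def\mm{{\bf m}}
\def\MM{{\mathfrak M}}

\begin{document}

\title[Monomial curves defined by almost arithmetic sequences]
{The Betti numbers of monomial curves defined by almost arithmetic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

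\begin{abstract}
Let $\mm=(m_0,\ldots,m_p,n)$ be an almost arithmetic sequence, i.e., the
minimal generating system of a numerical semigroup in which
$m_0,\ldots,m_p$ are in arithmetic progression and $n$ is arbitrary. The
syzygies of the associated monomial curve have been known only for
$p\leq 2$ and for special families. In this paper, we obtain its minimal
graded free resolution from two mapping cones, for every $p$ and over
every field, and we determine all the cancellations. This gives explicit
formulas for the Betti numbers and the complete list of Betti sequences in
each embedding dimension. As a consequence, we prove that these curves
satisfy the conjecture of Cuong, Kien, Matsuoka and Truong on
pseudo-Frobenius numbers and determinantal ideals.
\end{abstract}

\maketitle

\section*{Introduction}

A monomial curve in $\A^3$ is a complete intersection or is defined by the
maximal minors of a $2\times3$ matrix, \cite{herzog}. In $\A^4$ there is
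already no bound on the number of equations, \cite{bresinsky}, and the
whole resolution is understood only for particular classes of curves; see
the survey \cite{stamate}. The best known class consists of the curves
defined by an arithmetic sequence, which were resolved by Gimenez, Sengupta
and Srinivasan in \cite{gss}. The next one is obtained by adding one
arbitrary generator. For these almost arithmetic sequences, Patil and
Singh found the Ap\'ery set and the equations, \cite{patilsingh}, Patil
extracted a minimal set of equations, \cite{patil}, and Patil and Sengupta
computed the Cohen-Macaulay type, \cite{patseng}. Thus the first and the
last Betti numbers have been available since the 1990s.

\medskip

The purpose of this article is to solve the problem that these works
leave open:

\medskip

\begin{center}
\begin{tabular}{p{11cm}}\it
Determine all the Betti numbers of the monomial curve defined by an almost
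arithmetic sequence, in arbitrary embedding dimension.
\end{tabular}
\end{center}

\medskip

Roy, Sengupta and Tripathi solved it for curves in $\A^4$ by writing down
the resolutions case by case, \cite{rst}. In higher embedding dimension we
know of answers only for special families, such as arithmetic sequences
and the semigroups of Sally type that belong to this class; see \cite{bjk}
for recent work on the latter.

\medskip

Fix a field $k$. A sequence of positive integers
$\mm=(m_0,\ldots,m_p,n)$, $p\geq1$, is an {\bf almost arithmetic sequence}
if it minimally generates a numerical semigroup $\Gamma$ and
$m_i=m_0+id$ for all $i\in[0,p]$ and some integer $d\neq0$. We allow $d$
to be negative, so that the progression can be reversed. Let
$R=k[X_0,\ldots,X_p,Y]$, and let $\fp$ be the kernel of the map
$R\rar k[u]$ given by $X_i\mapsto u^{m_i}$ and $Y\mapsto u^n$. We write
$\beta_i$ for the Betti numbers of $R/\fp$.

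\medskip

Our plan is the one of \cite{gss}: start from the Eagon-Northcott complex
of the rational normal curve, attach the remaining equations by mapping
cones, and decide which summands cancel. Two things have to be added.
First, we attach the equations in blocks. The substitution
$X_i=s^{p-i}t^i$ turns $\fp$ into an ideal in three variables with two or
three generators, and each generator contributes a module over the cone on
the rational normal curve. Second, the cancellations are now only partial,
so their ranks must be computed. We do this by writing syzygies as
symmetric polynomials. The outcome (Theorems~\ref{ciThm} and
\ref{mainThm}) is that
$$
\beta_i=v_i(0)+v_{i-1}(0)+\gamma_{i-1}+\gamma_{i-2},
$$
where the $v_i(0)$ are the Betti numbers of the rational normal curve and
the $\gamma_i$ are explicit sums of products of binomial coefficients. For
fixed $p$, they depend only on the number of generators in three
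variables, on at most two residues modulo $p$, and on which of three
exponents are smaller than $p$. In particular, they do not depend on $k$.

\medskip

As an application, we consider a conjecture of Cuong, Kien, Matsuoka and
Truong which predicts that the pseudo-Frobenius numbers detect when the
ideal of a monomial curve is determinantal. It has recently been proved in
embedding dimension four and for Golod rings, \cite{km}, and under a
unique factorization hypothesis, \cite{kien}. We prove it for all almost
arithmetic sequences in Theorem~\ref{ThmCKMT}. The general conjecture is
not settled here.

\medskip

Section~\ref{secprelim} describes the defining ideal and collects the
complexes that we need. Section~\ref{secci} treats the case of two
generators, where nothing cancels, and Section~\ref{secmain} treats the
case of three. In the last section we list the Betti sequences that occur,
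give sharp upper bounds, describe the Gorenstein curves, and prove the
application just mentioned.

\section{Preliminaries}\label{secprelim}

Let $\mm$ be an almost arithmetic sequence and let $\MM$ be the ideal
generated by the variables of $R$. Minimality of $\mm$ is equivalent to
$\fp\subset\MM^2$.

\subsection{The defining ideal in three variables}\label{defideal}

Let $T=k[s,t,Y]$, and let $X_i$ act on $T$ as $s^{p-i}t^i$. For
$\ell\in[0,p-1]$, denote by $V_\ell$ the span of the monomials
$s^at^bY^c$ with $a+b\equiv\ell \bmod p$. This is a grading of $T$ by
$\Z/p\Z$, and each $V_\ell$ is an $R$-module. One has $V_0=R/I_2(A)$, where
$$
A=\begin{pmatrix}X_0&\cdots&X_{p-1}\\ X_1&\cdots&X_p\end{pmatrix}.
$$

We use two further gradings. The {\it weight} is defined by giving $s,t,Y$
the weights $m_0/p$, $m_p/p$, $n$, so that $X_i$ has weight $m_i$.
Resolutions of $R/\fp$ are graded by weight, and we omit the shifts from
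the notation. The {\it degree} is the standard grading of $R$, with each
$V_\ell$ generated in degree $0$.

Consider the lattices
$$
\Lambda=\{(a,b,c)\in\Z^3:\ p\mid a+b\},\qquad
L=\{(a,b,c)\in\Lambda:\ am_0+bm_p+pcn=0\},
$$
and let $I_L\subset T$ be the lattice ideal of $L$. It is homogeneous for
the grading by $\Z/p\Z$. Two monomials of $V_0$ are congruent modulo $I_L$
exactly when they have the same weight. Therefore
\begin{equation}\label{defN}
N:=\fp/I_2(A)=I_L\cap V_0 .
\end{equation}
The following result is due to Herzog when $L$ is saturated,
\cite{herzog}; see \cite{ps} and \cite[Section~6]{opv} for arbitrary
lattices.

\begin{proposition}\label{herzogProp}
Let $L\subset\Z^3$ be a lattice of rank two orthogonal to a vector with
positive entries. Then either $I_L$ is generated by a regular sequence of
two binomials, or it is generated by the maximal minors of a matrix
$$
B=\begin{pmatrix}s^{a_1}&t^{b_1}&Y^{c_1}\\ t^{b_2}&Y^{c_2}&s^{a_2}\end{pmatrix}
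$$
with positive exponents.
\end{proposition}

We say accordingly that $\mm$ is of the {\it first} or of the {\it second
kind}. For the second kind the generators are
$$
f_Y=Y^{c_1+c_2}-s^{a_2}t^{b_1},\quad
f_s=s^{a_1+a_2}-t^{b_2}Y^{c_1},\quad
f_t=t^{b_1+b_2}-s^{a_1}Y^{c_2},
$$
and by the Hilbert-Burch theorem the two rows of $B$ form a basis for the
syzygies of $(f_Y,f_s,f_t)$.

\begin{lemma}\label{constraints}
If $\mm$ is of the second kind, then
$$
a_1\equiv b_1+b_2,\quad a_2\equiv -b_1 \pmod p,\qquad
b_1+b_2>p,\quad a_2+b_1\geq 2p .
$$
\end{lemma}

\begin{proof}
The congruences hold because $L\subset\Lambda$. If $b_1+b_2\leq p$, then
$s^{p-b_1-b_2}f_t$ lifts to a binomial of $\fp$ having $X_{b_1+b_2}$ as a
term. If $a_2+b_1=p$, then $f_Y$ lifts to one having $X_{b_1}$ as a term.
Both contradict $\fp\subset\MM^2$.
\end{proof}

Reversing the progression exchanges $s$ with $t$, and $(a_1,b_1,c_1)$ with
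$(b_2,a_2,c_2)$. So we may, and always will, assume that $a_2\geq b_1$.
Then Lemma~\ref{constraints} gives
\begin{equation}\label{a2}
a_2\geq p .
\end{equation}

\subsection{The complexes of Eagon-Northcott type}\label{secEN}

The module $V_\ell$ is the $\ell$-th symmetric power of the cokernel of
$A$. It is a Cohen-Macaulay module, minimally resolved by the complex
$\mathcal C^\ell$ of \cite[Section~A2.6]{eisenbud}; see also
\cite[Section~1]{schreyer}. For $\ell=0$ this is the Eagon-Northcott
complex ${\bf E}$.

\begin{notation}\label{notV}
Set $H_i(\ell)=\Tor^R_i(V_\ell,k)$ and $v_i(\ell)=\dim_kH_i(\ell)$. The
complexes $\mathcal C^\ell$ show that $H_i(\ell)$ is concentrated in one
degree:
\begin{equation}\label{vi}
v_i(\ell)=\left\{\begin{array}{lll}
(\ell-i+1){p\choose i},&\hbox{in degree }i,&\hbox{if }0\leq i\leq\ell,\\[1mm]
(i-\ell){p\choose i+1},&\hbox{in degree }i+1,&\hbox{if }i>\ell .
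\end{array}\right.
\end{equation}
We put $v_i(\ell)=0$ for $i<0$. Let $\sigma_i$ be the list of all sums of
$i$ distinct elements of $[1,p]$. The weights of a basis of $H_i(\ell)$
are
\begin{equation}\label{weights}
\begin{array}{lll}
(i+\ell/p)m_0+(r+j)d,& r\in\sigma_i,\ j\in[0,\ell-i],&\hbox{if }i\leq\ell,\\
(i+1+\ell/p)m_0+(r-j)d,& r\in\sigma_{i+1},\ j\in[1,i-\ell],&\hbox{if }i>\ell.
\end{array}
\end{equation}
\end{notation}

\subsection{Mapping cone}\label{seccone}

Let $0\rar G\stackrel{\psi}{\rar}F\rar M\rar0$ be an exact sequence of
graded $R$-modules, and set $\psi_i=\Tor_i^R(\psi,k)$. The cone on a lift
of $\psi$ to the minimal resolutions is a resolution of $M$. After
splitting off its trivial summands one gets the minimal resolution, called
the {\it minimized mapping cone} in \cite{gss}. As graded vector spaces,
\begin{equation}\label{cone}
\Tor_i^R(M,k)\cong\coker\psi_i\oplus\ker\psi_{i-1}.
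\end{equation}
Our outer cone will be the one on the inclusion $N\subset V_0$, and it is
always minimal.

\begin{lemma}\label{outer}
The inclusion $N\subset V_0$ induces the zero map on $\Tor^R(-,k)$. Hence
$\Tor_i^R(R/\fp,k)\cong H_i(0)\oplus\Tor^R_{i-1}(N,k)$ for all $i$.
\end{lemma}

\begin{proof}
We show that $H_i(0)\rar\Tor_i^R(R/\fp,k)$ is injective, using Koszul
homology on the variables of $R$. This is clear for $i=0$. For $i\geq1$,
by (\ref{vi}), a class in $H_i(0)$ is represented by a cycle $z$ whose
coefficients are linear forms. Suppose that $z=\partial w$ over $R/\fp$,
and let $w_0$ be the constant part of $w$. Since $\fp\subset\MM^2$,
reduction modulo $\MM^2$ gives $z=\partial w_0$. So $z$ is already a
boundary over $V_0$.
\end{proof}

\section{Sequences of the first kind}\label{secci}

Assume that $I_L=(f,g)$ is a complete intersection. The zero set of $I_L$
does not contain the $Y$-axis, so one of the two binomials, say $g$, has a
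power of $Y$ as a term. Then $g\in V_0$. Let $\ell\in[0,p-1]$ be the
integer such that $fV_\ell\subset V_0$.

\begin{theorem}\label{ciThm}
Let $\mm$ be of the first kind and set $\gamma_i=v_i(\ell)$. Then $R/\fp$
is minimally resolved by the tensor product of the Koszul complex on $g$
with the cone on $f:\mathcal C^\ell\rar{\bf E}$. In particular,
$$
\beta_i=v_i(0)+v_{i-1}(0)+\gamma_{i-1}+\gamma_{i-2}.
$$
\end{theorem}

\begin{proof}
The map $f:V_\ell\rar V_0$ is injective and factors through $N$. By
Lemma~\ref{outer} it is zero on $\Tor$, so its cone minimally resolves
$V_0/fV_\ell$. This module is a direct summand of $T/(f)$, hence $g$ is
regular on it, and the quotient by $g$ is $R/\fp$ by (\ref{defN}). As $g$
lifts to an element of $\MM$, the tensor product is minimal.
\end{proof}

\begin{remark}\label{rmkgss}
The same argument applies to an arithmetic sequence $(m_0,\ldots,m_p)$
with no extra generator. There $I_L=(s^{m_p}-t^{m_0})$ and
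$N\cong V_\ell$ with $\ell\equiv-m_0 \bmod p$. One finds the Betti numbers
$v_i(0)+v_{i-1}(\ell)$, which is the formula of \cite[Theorem~4.1]{gss}.
\end{remark}

\section{Construction of the minimal graded resolution}\label{secmain}

From now on $\mm$ is of the second kind. Define $\ell_1,\ell_2\in[0,p-1]$
by
$$
\ell_1\equiv-a_1,\qquad \ell_2\equiv-b_2\pmod p ,
$$
so that $b_1\equiv\ell_2-\ell_1$ by Lemma~\ref{constraints}. Take the
component of class $0\in\Z/p\Z$ in the Hilbert-Burch resolution of $I_L$.
By (\ref{defN}) we get an exact sequence
\begin{equation}\label{HB}
0\rar V_{\ell_1}\oplus V_{\ell_2}\stackrel{\psi}{\lar}
V_0\oplus V_{\ell_2}\oplus V_{\ell_1}
\xrightarrow{(f_Y,f_s,f_t)} N\rar0 ,
\end{equation}
in which the two rows of $B$ give $\psi$ on the two summands of the
source. We have to find the rank of $\psi_i=\Tor_i^R(\psi,k)$.

A monomial divisible by $Y$, $s^p$ or $t^p$ induces the zero map on
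$\Tor$, because the corresponding map factors through multiplication by a
variable of $R$. By (\ref{a2}), it follows that
\begin{equation}\label{psi}
\psi_i(\xi_1,\xi_2)=(s^{a_1}\xi_1+t^{b_2}\xi_2,\ t^{b_1}\xi_1,\ 0),
\qquad \xi_1\in H_i(\ell_1),\ \xi_2\in H_i(\ell_2),
\end{equation}
and that a term survives only if its exponent is less than $p$. For
$0<e<p$, multiplication by $s^e$ or $t^e$ on $V_\ell$ preserves the degree
if $\ell+e<p$, and raises it by one otherwise. In the latter case it kills
$H_i(\ell)$ for $i>\ell$, by (\ref{vi}).

\medskip

The variable $Y$ is regular on all the modules below, so we set it to zero
and work over $k[X_0,\ldots,X_p]$. We begin with a single multiplication
map. For $e=1$ the cokernel is resolved by a Koszul complex, like the
quotients by the colon ideals in \cite{gss}.

\begin{lemma}\label{nowrap}
Let $0\leq\ell<\ell'\leq p-1$ and $e=\ell'-\ell$. The map
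$t^e:H_i(\ell)\rar H_i(\ell')$ is injective for $i\leq\ell$, zero for
$\ell<i\leq\ell'$, and surjective for $i>\ell'$.
\end{lemma}

\begin{proof}
Filter $Q=V_{\ell'}/t^eV_\ell$ by the exponent of $t$. The $e$ successive
quotients are copies of $k[X_0]$ generated in degree $0$, so
$\Tor_i(Q,k)$ is concentrated in degree $i$. The first and third claims
now follow from the long exact sequence and (\ref{vi}). In the middle
range, source and target lie in different degrees.
\end{proof}

\begin{lemma}\label{wrap}
Let $0\leq\ell'<i\leq\ell\leq p-1$ and $e=p+\ell'-\ell$. The kernel of
$t^e:H_i(\ell)\rar H_i(\ell')$ has dimension
$$
\sum_{j=0}^{\ell'}(\ell'+1-j){e\choose j}{p-e+1\choose i+1-j}.
$$
\end{lemma}

\begin{proof}
Note that $\ell'<e<p$, and let $Q=V_{\ell'}/t^eV_\ell$. As
$H_{i+1}(\ell')$ vanishes in degree $i+1$, the long exact sequence
identifies the kernel with the part of degree $i+1$ of $\Tor_{i+1}(Q,k)$.

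The variables $X_e,\ldots,X_p$ annihilate $Q$, and $X_0$ is regular on
$Q$. The module $Q/X_0Q$ has one basis monomial for each exponent
$b\in[0,e-1]$ of $t$, of degree $0$ if $b\leq\ell'$ and of degree $1$
otherwise. For $1\leq j<e$, the variable $X_j$ sends the monomial with
exponent $b$ to the one with exponent $b+j$ if $b\leq\ell'<b+j<e$, and to
zero otherwise. This is also the description of $V'/(X_0,X_e)V'$, where
$V'$ is the module $V_{\ell'}$ formed with $e$ in place of $p$. Since
$X_0,X_e$ is a regular sequence on $V'$, the graded Betti numbers of $Q$
are those of the resolution of $V'$ tensored with the Koszul complex on
the $p-e+1$ variables $X_e,\ldots,X_p$. Its linear part is given by
(\ref{vi}) and has the stated rank in homological degree $i+1$.
\end{proof}

To handle two multiplication maps at once, we need the cycles themselves.
The following description is a form of Hermite reciprocity, whose use for
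syzygies on the projective line goes back at least to \cite{afprw}.

\medskip

Let $U=\langle X_0,\ldots,X_p\rangle$. Setting $s=1$ and $t=y$, identify
$k[s,t]_r$ with the polynomials in $y$ of degree at most $r$. Identify
$X_{j_1}\wedge\cdots\wedge X_{j_i}$ with $\det(x_a^{j_b})_{1\leq a,b\leq i}$.
By the theory of Schur polynomials, valid over $\Z$, the space $\wedge^iU$
then consists of the products of the Vandermonde determinant
$D(x_1,\ldots,x_i)$ with the symmetric polynomials of degree at most
$p-i+1$ in each variable.

\begin{lemma}\label{model}
Let $0\leq i\leq p$. Division by $D(y,x_1,\ldots,x_i)$ identifies the
Koszul cycles in $\wedge^iU\otimes k[s,t]_r$ with the polynomials
$q(x_1,\ldots,x_i;y)$ that are symmetric in the $x_a$ and have degree at
most $p-i$ in each $x_a$ and at most $r-i$ in $y$. The boundaries
correspond to the sums
$$
\sum_{b=0}^{r-p}y^b\,h_b(y,x_1,\ldots,x_i),
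$$
where each $h_b$ is symmetric in its $i+1$ variables and has degree at
most $p-i$ in each of them. Multiplication by $s$ leaves $q$ unchanged,
and multiplication by $t$ sends it to $yq$.
\end{lemma}

\begin{proof}
Laplace expansion shows that the Koszul differential is the substitution
$$
G(x_1,\ldots,x_i;y)\longmapsto G(y,x_1,\ldots,x_{i-1};y).
$$
So $G$ is a cycle if and only if the symmetric polynomial
$G/D(x_1,\ldots,x_i)$ is divisible by $x_1-y$, and hence by
$\prod_a(x_a-y)$. This gives the first claim. For the second, apply the
substitution to $\wedge^{i+1}U\otimes k[s,t]_{r-p}$. The last claim is
clear.
\end{proof}

For $i\leq\ell$ there are no boundaries in $\wedge^iU\otimes k[s,t]_\ell$,
so $H_i(\ell)$ is the space of all the polynomials $q$ with $r=\ell$.

\begin{notation}\label{notphi}
For $i\in[0,p-1]$, let $J_i\subset[0,p-i]$ be the union of the following
two intervals, each taken only under the condition shown:
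$$
[0,\ \ell_1-i]\ \hbox{ if }a_1<p,\qquad\quad
[p-\ell_2,\ p-i]\ \hbox{ if }b_2<p .
$$
An interval $[x,x']$ with $x>x'$ is empty. Set
$$
\varphi_i=|J_i|{p\choose i}-{|J_i|+i\choose i+1}.
$$
\end{notation}

\begin{lemma}\label{twointo}
The map $H_i(\ell_1)\oplus H_i(\ell_2)\rar H_i(0)$ given by
$(\xi_1,\xi_2)\mapsto s^{a_1}\xi_1+t^{b_2}\xi_2$ has rank $\varphi_i$.
\end{lemma}

\begin{proof}
The first summand maps to zero unless $a_1=p-\ell_1<p$ and $i\leq\ell_1$.
The second maps to zero unless $b_2=p-\ell_2<p$ and $i\leq\ell_2$. By
Lemma~\ref{model}, the image is therefore represented by the cycles
$q\in\wedge^iU\otimes k[s,t]_p$ in which $y$ occurs only with exponents in
$J_i$. These form a space of dimension $|J_i|{p\choose i}$. Such a cycle
is a boundary if and only if it is symmetric in $y,x_1,\ldots,x_i$. In
that case every one of the $i+1$ variables occurs only with exponents in
$J_i$. So the boundaries have as a basis the monomial symmetric
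polynomials indexed by the multisets of $i+1$ elements of $J_i$, and there
are ${|J_i|+i\choose i+1}$ of these.
\end{proof}

\begin{lemma}\label{twoout}
Let $0\leq\ell'<i\leq\ell\leq p-1$ and $e=p+\ell'-\ell$. The map
$(s^{p-\ell},t^e):H_i(\ell)\rar H_i(0)\oplus H_i(\ell')$ is injective.
\end{lemma}

\begin{proof}
Let $q$ be in the kernel, and write $x_0$ for $y$. By Lemma~\ref{model},
$q$ is symmetric in $x_0,\ldots,x_i$, and
$x_0^eq=\sum_{b=0}^{\ell'}x_0^bh_b$ with symmetric polynomials $h_b$.
Permuting the variables gives
$$
x_a^e\,q=\sum_{b=0}^{\ell'}x_a^b\,h_b\qquad\hbox{for all }a\in[0,i].
$$
The $\ell'+2$ exponents $0,\ldots,\ell',e$ are distinct, and
$\ell'+2\leq i+1$. Hence the corresponding vectors $(x_0^b,\ldots,x_i^b)$
are linearly independent over $k(x_0,\ldots,x_i)$, and $q=0$.
\end{proof}

We can now say exactly what cancels in the cone on $\psi$. If $b_1<p$,
then $\ell_1\neq\ell_2$, so the three cases below are exhaustive.

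\begin{theorem}\label{mainThm}
Let $\mm$ be of the second kind. The minimal graded free resolution of
$R/\fp$ is the cone on the map from the minimized mapping cone of $\psi$
to ${\bf E}$ induced by $N\subset V_0$. One has
\begin{equation}\label{graded}
\Tor_i^R(R/\fp,k)\cong H_i(0)\oplus\coker\psi_{i-1}\oplus\ker\psi_{i-2}.
\end{equation}
For $i\in[0,p-1]$, the rank $\rho_i$ of $\psi_i$ is given as follows.
\begin{itemize}
\item[(I)] If $b_1\geq p$, then $\rho_i=\varphi_i$.
\item[(II)] If $b_1<p$ and $\ell_1<\ell_2$, then
$$
\rho_i=\left\{\begin{array}{ll}
v_i(\ell_1)&\hbox{if }i\leq\ell_1,\\
0&\hbox{if }\ell_1<i\leq\ell_2,\\
v_i(\ell_2)&\hbox{if }i>\ell_2 .
\end{array}\right.
$$
\item[(III)] If $b_1<p$ and $\ell_1>\ell_2$, then $\rho_i=\varphi_i$ for
$i\leq\ell_2$ and $\rho_i=0$ for $i>\ell_1$. For $\ell_2<i\leq\ell_1$,
$$
\rho_i=\left\{\begin{array}{ll}
v_i(\ell_1)&\hbox{if }a_1<p,\\
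\displaystyle v_i(\ell_1)-\sum_{j=0}^{\ell_2}(\ell_2+1-j){b_1\choose j}
{p-b_1+1\choose i+1-j}&\hbox{if }a_1\geq p .
\end{array}\right.
$$
\end{itemize}
Set $\gamma_i=v_i(\ell_1)+v_i(\ell_2)-\rho_i$ for $i\in[0,p-1]$, and
$\gamma_i=0$ otherwise. Then
$$
\beta_i=v_i(0)+v_{i-1}(0)+\gamma_{i-1}+\gamma_{i-2}.
$$
\end{theorem}

\begin{proof}
The description of the resolution and (\ref{graded}) follow from
(\ref{HB}), (\ref{cone}) and Lemma~\ref{outer}. Since
$\dim\ker\psi_i=\gamma_i$ and $\dim\coker\psi_i=v_i(0)+\gamma_i$, only the
values of $\rho_i$ remain to be proved. We use (\ref{psi}) throughout.

(I) Here $t^{b_1}$ acts as zero, and Lemma~\ref{twointo} applies.

(II) Here $b_1=\ell_2-\ell_1$. If $b_2<p$, we would have $b_2=p-\ell_2$
and $b_1+b_2\leq p$, against Lemma~\ref{constraints}. So $\psi_i$ vanishes
on $H_i(\ell_2)$. For $i\leq\ell_1$, the component $t^{b_1}$ is injective
on $H_i(\ell_1)$ by Lemma~\ref{nowrap}. For $i>\ell_1$, the component
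$s^{a_1}$ is zero, and Lemma~\ref{nowrap} gives the rank.

(III) Here $b_1=p+\ell_2-\ell_1$, and $t^{b_1}$ raises the degree by one.
For $i\leq\ell_2$, both $H_i(\ell_1)$ and $H_i(\ell_2)$ lie in degree $i$.
So $t^{b_1}$ acts as zero and Lemma~\ref{twointo} applies. For $i>\ell_2$,
the map $\psi_i$ vanishes on $H_i(\ell_2)$, and for $i>\ell_1$ it also
vanishes on $H_i(\ell_1)$. In the remaining range we use
Lemma~\ref{twoout} if $a_1<p$, and Lemma~\ref{wrap} if $a_1\geq p$.
\end{proof}

\begin{remark}\label{rmkshifts}
All the identifications in the lemmas respect the weights. So the proofs
also tell which of the weights (\ref{weights}) are removed by the
cancellations, and (\ref{graded}) gives the graded Betti numbers. This is
illustrated in Example~\ref{exgraded}.
\end{remark}

\section{Consequences}\label{secconsequences}

Our formulas do not involve the field. We first show that they produce no
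spurious sequences.

\begin{theorem}\label{ThmList}
The Betti sequences of the curves in $\A^{p+2}$ defined by almost
arithmetic sequences are exactly the following, over every field:
\begin{enumerate}
\item those given by Theorem~\ref{ciThm}, with $\ell\in[0,p-1]$;
\item those given by Theorem~\ref{mainThm}, with $a_1,b_1,b_2$ any
positive integers such that $a_1\equiv b_1+b_2\bmod p$ and $b_1+b_2>p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{constraints} nothing else occurs. For (1), choose $m>p$ with
$m\equiv-\ell\bmod p$ and take $\mm=(2m,2m+2,\ldots,2m+2p,n)$ with $n$ odd
and large. Then $R/\fp$ is obtained from the ring of the arithmetic
sequence $(m,\ldots,m+p)$ by adjoining a square root of a monomial. By
Remark~\ref{rmkgss}, it has the required Betti numbers.

For (2), set $\kappa=(a_1-b_1-b_2)/p$. Choose an integer $\lambda$ prime
to $b_2$ and so large that $a_2:=p\lambda+b_2-a_1\geq\max(b_1,2p)$. Define
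$$
n=(b_1+b_2)\lambda-b_2\kappa=\frac{a_1b_1+a_2b_1+a_2b_2}{p}>0,
\qquad c_1=n,\qquad c_2=1,
$$
$$
m_0=(b_1+b_2)c_1+b_2c_2,\qquad d=\kappa c_1+\lambda c_2 .
$$
Then $m_0+pd=a_1c_1+(a_1+a_2)c_2>0$. Modulo $n$ we have $m_0\equiv b_2$
and $d\equiv\lambda$, so $\gcd(m_0,d,n)=1$.

In the basis $(p,0,0)$, $(-1,1,0)$, $(0,0,1)$ of $\Lambda$, the exponent
vectors of $f_t$ and $f_s$ are $(-\kappa,b_1+b_2,-c_2)$ and
$(\lambda,-b_2,-c_1)$. Their cross product is $-(m_0,d,n)$, which is
primitive. So they span the lattice $L$ of $(m_0,\ldots,m_0+pd,n)$. The
ideal $I_2(B)$ is perfect of height two, and its zero set meets the
coordinate planes only at the origin. Hence $s,t,Y$ are regular modulo
$I_2(B)$, and $I_2(B)=I_L$.

Finally, $\fp$ is generated by $I_2(A)$ and by lifts of $f_Y$,
$f_sV_{\ell_2}$ and $f_tV_{\ell_1}$. These lie in $\MM^2$, because
$b_1+b_2>p$ and $a_2\geq2p$. So the generators of the semigroup are
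distinct and minimal.
\end{proof}

\begin{example}
For $p=2$, the theorem returns the eight sequences
$(\beta_1,\beta_2,\beta_3)$ of \cite{rst}:
$$
(3,3,1),\ (4,5,2),\ (4,6,3),\ (5,5,1),\ (5,6,2),\ (5,7,3),\ (6,8,3),\ (6,9,4).
$$
For $p=3$, there are exactly $22$ sequences $(\beta_1,\ldots,\beta_4)$:
$$
\begin{array}{llll}
(5,9,7,2)&(6,10,6,1)&(6,13,10,2)&(6,13,12,4)\\
(7,11,8,3)&(7,12,9,3)&(7,14,11,3)&(7,14,12,4)\\
(7,17,16,5)&(8,12,7,2)&(8,13,8,2)&(8,15,10,2)\\
(8,15,11,3)&(8,18,16,5)&(9,16,9,1)&(9,16,10,2)\\
(9,17,12,3)&(9,17,13,4)&(9,19,14,3)&(9,19,15,4)\\
(10,20,15,4)&(10,23,20,6).&&
\end{array}
$$
For an arithmetic sequence of given length, the type determines all the
Betti numbers, \cite{gss}. The table shows that here even $\beta_1$ and
the type together do not.
\end{example}

\begin{example}\label{exgraded}
For $\mm=(11,12,13,14,8)$ one has $p=3$ and
$$
B=\begin{pmatrix}s^2&t^2&Y\\ t^3&Y^2&s^4\end{pmatrix},
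\qquad \ell_1=1,\quad\ell_2=0 .
$$
We are in case (III) with $a_1<p$, so $(\rho_0,\rho_1,\rho_2)=(0,3,0)$.
The three summands that cancel have weights $47$, $48$ and $49$. The
shifts in the minimal resolution are therefore
$$
\begin{array}{ll}
i=1:&22,\ 24,\ 24,\ 25,\ 26,\ 27,\ 28\\
i=2:&35,\ 36,\ 37,\ 38,\ 38,\ 39,\ 40,\ 41,\ 46,\ 48,\ 50\\
i=3:&59,\ 60,\ 61,\ 62,\ 62,\ 63,\ 64,\ 65\\
i=4:&73,\ 75,\ 76 .
\end{array}
$$
Subtracting the sum $58$ of the generators from the last line gives $15$,
$17$ and $18$, which are indeed the pseudo-Frobenius numbers of $\Gamma$.
\end{example}

\begin{corollary}
For every almost arithmetic sequence and every $i$,
$$
\beta_i\leq v_i(0)+v_{i-1}(0)+2p{p\choose i-1}.
$$
For each $p$, there is a sequence for which equality holds for all $i$.
\end{corollary}

\begin{proof}
By (\ref{vi}), $v_i(\ell)\leq v_i(p-1)=p{p-1\choose i}$ for all $\ell$. So
$\gamma_i\leq2p{p-1\choose i}$, and the bound follows. Equality holds for
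$a_1=b_2=p+1$ and $b_1=p$, which occurs by Theorem~\ref{ThmList}.
\end{proof}

The symmetric semigroups in our class can be recognized from the type,
which is known by \cite{patseng}. We now obtain all their Betti numbers.

\begin{corollary}
Let $p\geq2$. Then $R/\fp$ is Gorenstein if and only if one of the
following holds:
\begin{itemize}
\item $\mm$ is of the first kind and $\ell=p-2$, in which case
$\gamma_i=v_i(p-2)$;
\item $\mm$ is of the second kind, $a_1=1$ and $b_1=p-1$, in which case
$\gamma_{p-1}=1$ and
$\gamma_i=(2p-2i-1){p\choose i}-i{p\choose i+1}$ for $i\in[0,p-2]$.
\end{itemize}
\end{corollary}

\begin{proof}
The type is $\beta_{p+1}=\gamma_{p-1}$. One has
$v_{p-1}(\ell)=p-1-\ell$ for $\ell\leq p-2$, and $v_{p-1}(p-1)=p$. This
settles the first kind.

For the second kind, in cases (I) and (II) the map $\psi_{p-1}$ has a
nonzero kernel on each of its two summands, by Lemmas~\ref{nowrap} and
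\ref{twointo}. So the type is at least $2$. In case (III) it kills
$H_{p-1}(\ell_2)$, which has dimension $p-1-\ell_2$. By
Theorem~\ref{mainThm}, it is injective on $H_{p-1}(\ell_1)$ exactly when
$\ell_1=p-1$ and $a_1=1$. Thus the type is $1$ if and only if $a_1=1$ and
$\ell_2=p-2$, that is, $b_1=p-1$. Then, for $i\leq p-2$, the number
$|J_i|$ is $p-i$ or $p-i+1$, and both values give
$\varphi_i=i{p\choose i+1}$.
\end{proof}

Finally, we turn to pseudo-Frobenius numbers. These are the integers
$f\notin\Gamma$ such that $f+x\in\Gamma$ for all nonzero $x\in\Gamma$.
They are the weights of the last syzygies minus the sum of the generators,
and for every integer $x\notin\Gamma$ there is one of them with
$f-x\in\Gamma$.

\begin{conjecture}[Cuong, Kien, Matsuoka and Truong; see \cite{gkmt,km}]
\label{conj}
Suppose that a numerical semigroup has $e$ minimal generators and that its
pseudo-Frobenius numbers are $h+\alpha,\ldots,h+(e-1)\alpha$, with
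$\alpha>0$. Then its defining ideal is generated by the maximal minors of
a $2\times e$ matrix whose entries are powers of the variables.
\end{conjecture}

Kien proved that the conclusion holds whenever $h$ has a unique expression
as a sum of minimal generators, \cite[Theorem~3.7]{kien}. The last module
of our resolution shows that this is always so in our class.

\begin{theorem}\label{ThmCKMT}
Conjecture~\ref{conj} holds for every semigroup generated by an almost
arithmetic sequence.
\end{theorem}

\begin{proof}
The case $p=1$ follows from \cite{herzog}, so let $p\geq2$. Suppose that
the pseudo-Frobenius numbers are $h+\alpha,\ldots,h+(p+1)\alpha$. A
sequence of the first kind has type at most $p$, so $\mm$ is of the second
kind. By (\ref{graded}), the last syzygies are
$$
\ker\psi_{p-1}\subset H_{p-1}(\ell_1)\oplus H_{p-1}(\ell_2).
$$
By (\ref{weights}), the pseudo-Frobenius numbers then lie in a union
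$\Pi_1\cup\Pi_2$, where $\Pi_j$ is an arithmetic progression with
difference $|d|$ and with $v_{p-1}(\ell_j)\leq p$ terms.

We claim that $\alpha=|d|$ or $2\alpha=|d|$. Two of the first three
pseudo-Frobenius numbers lie in the same $\Pi_j$, so $2\alpha=c|d|$ for
some positive integer $c$.

Suppose that $c\geq3$ is odd. Then consecutive pseudo-Frobenius numbers
are incongruent modulo $d$, so the numbers $h+\alpha,h+3\alpha,\ldots$ all
lie in one $\Pi_j$. This gives $3\lfloor p/2\rfloor\leq p-1$, which is
false.

Suppose that $c\geq4$ is even, so that $\alpha\geq2|d|$. Then $\Pi_j$
contains at most $\lceil|\Pi_j|/2\rceil$ pseudo-Frobenius numbers. This
forces $|\Pi_1|=|\Pi_2|=p$, hence $\ell_1=\ell_2=p-1$, and we are in case
(I). If $a_1\geq p$ or $b_2\geq p$, then $\ker\psi_{p-1}$ contains a whole
summand $H_{p-1}(p-1)$. Otherwise $J_{p-1}=\{0,1\}$, and the proof of
Lemma~\ref{twointo} identifies the kernel with the span of the elementary
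symmetric polynomials in $p$ variables. In both situations two
pseudo-Frobenius numbers differ by $|d|$, a contradiction. This proves the
claim.

Next we record two facts. First, if $x$ and $x+2\alpha$ are in $\Gamma$,
then so is $x+\alpha$. Otherwise $f-x-\alpha\in\Gamma$ for some
pseudo-Frobenius number $f$, and then both $f-\alpha$ and $f+\alpha$ are
in $\Gamma$, although one of them is a pseudo-Frobenius number. Second,
$h\in\Gamma$. Indeed, $\alpha\notin\Gamma$ because it is the difference of
two pseudo-Frobenius numbers. So $f-\alpha\in\Gamma$ for some $f$, and
this $f$ can only be $h+\alpha$.

The rest of the argument is symmetric in $s$ and $t$, so assume $d>0$. By
the claim and the first fact, $m_i+\alpha\in\Gamma$ for all $i<p$. As
$h+\alpha\notin\Gamma$, every expression of $h$ involves only $m_p$ and
$n$. If there were two such expressions, then $I_L$ would contain a
binomial $Y^{c'}-t^{b'}$, where $c'>0$ is at most the coefficient of $n$
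in one of them. The monomial $Y^{c'}$ must be divisible by a term of
$f_Y$, $f_s$ or $f_t$, so $c'\geq c_1+c_2$. Replacing $Y^{c_1+c_2}$ by
$s^{a_2}t^{b_1}$ then yields an expression of $h$ that involves some $m_i$
with $i<p$, which is impossible. Hence the expression of $h$ is unique,
and Kien's theorem applies.
\end{proof}

\end{document}
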